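\documentclass[onecolumn,11pt]{IEEEtran}

\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\supp}{\mathrm{supp}}

\begin{document}

\title{A short proof of the characterizations\\ of hierarchical poset metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Machado, Pinheiro and Firer showed that ten properties of a poset metric, among them the MacWilliams identity and the MacWilliams extension property, are each equivalent to the poset being hierarchical. We give a shorter proof of their whole theorem, using only counting and elementary linear algebra. It needs neither the structure of the isometry group nor a canonical form for generator matrices, and it does not assume the two classical theorems of MacWilliams.
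\end{abstract}

\section{Introduction}

\IEEEPARstart{P}{oset} metrics were brought into coding theory by Brualdi, Graves and Lawrence \cite{BGL}. They include the Hamming metric, and a recurring question is which of its classical properties survive the generalization.

Several such properties were found to hold for hierarchical posets: (i) the MacWilliams identity \cite{KO}; (ii) the existence of an association scheme \cite{Oh}; (iii) the MacWilliams extension theorem \cite{BG}; (iv) a canonical decomposition of codes, and the determination of the packing radius by the minimum distance \cite{FF}. Machado, Pinheiro and Firer \cite[Theorem 3]{MPF} gave a unified proof that these and others, ten properties in all, characterize hierarchical posets. Their proof rests on the description of the isometry group \cite{PFKH}, the canonical form of \cite{FF}, a formula for the packing radius, a puncturing lemma, a formula for the number of zero-sum tuples over $\F_q\setminus\{0\}$, and both classical theorems of MacWilliams \cite{MW62,MW63}. Parts of the theorem were later extended to groups by character sums \cite{XKH1}, and to modules through the isometry group and an induction on the levels \cite{XKH2}.

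Here we prove the ten characterizations from the definitions, with none of those results as input. There are four simplifications.
\begin{itemize}
\item Five of the properties lie on one chain of implications, valid for every poset. Its last link goes from association schemes to the packing radius, so no packing radius has to be computed.
\item The extension of an isometry is written down one coordinate at a time. The canonical decomposition, which is the main tool of \cite{MPF}, is then a short consequence.
\item The MacWilliams identity comes from a double count. Its failure for other posets comes from the fact that $q$ is coprime to $q-1$.
\item The failure of the canonical decomposition is detected by a single invariant subspace.
\end{itemize}

Section \ref{pre} fixes the notation. Section \ref{bas} contains three elementary facts. Section \ref{car} states the theorem, records which ideas come from earlier work, and gives the proof.

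\section{Preliminaries}\label{pre}

\subsection{Poset metrics}

Fix a finite field $\F_q$ and a poset $P=([n],\preceq)$, where $[n]=\{1,\dots,n\}$. We write $i\prec j$, and say that $i$ is \emph{below} $j$, if $i\preceq j$ and $i\ne j$. An \emph{ideal} is a downward closed subset of $[n]$. The ideals of the \emph{dual poset} $\overline P$, which has the reverse order, are the complements of the ideals of $P$.

Let $e_1,\dots,e_n$ be the standard basis of $\F_q^n$, and let $V_A$ be the span of the $e_i$ with $i\in A$. We denote by $\langle i\rangle$ the smallest ideal containing $i\in[n]$, by $\langle x\rangle$ the smallest ideal containing the support of $x\in\F_q^n$, and by $\mathcal M(x)$ the set of maximal elements of $\langle x\rangle$. The \emph{$P$-weight} and the \emph{$P$-distance} are
\[
\wt(x)=|\langle x\rangle|,\qquad d_P(x,y)=\wt(x-y).
\]
The Hamming weight is $\wt_H(x)=|\supp(x)|$. If $I$ is an ideal, then $V_I$ contains vectors of every $P$-weight from $0$ to $|I|$: delete maximal elements of $I$ one at a time and take indicator vectors.

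The \emph{height} $h(i)$ is the largest size of a chain with greatest element $i$. The \emph{levels} $\Gamma_1,\dots,\Gamma_l$ are the sets $\Gamma_k=\{i:h(i)=k\}$. Note that $i\prec j$ implies $h(i)<h(j)$, and that each element of $\Gamma_{k+1}$ has an element of $\Gamma_k$ below it. We put
\[
L_k=\Gamma_1\cup\dots\cup\Gamma_k,\qquad s_k=|L_k|,
\]
with $L_0=\emptyset$, and let $\pi_k$ be the coordinate projection onto $V_{\Gamma_k}$.

\begin{definition}
The poset $P$ is \emph{hierarchical} if $h(i)<h(j)$ implies $i\prec j$. In this case $\overline P$ is hierarchical too.
\end{definition}

\subsection{Poset codes}

A \emph{code} is a linear subspace $\C\subseteq\F_q^n$, and $\C^\perp$ is its dual for the standard inner product. The numbers $A^P_w(\C)$ of codewords of $P$-weight $w$ are the coefficients of its \emph{$P$-weight enumerator}. The group of linear maps $\F_q^n\to\F_q^n$ preserving the $P$-weight is $GL_P(\F_q)$.

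For $\C\neq\{0\}$, the \emph{minimum distance} $d(\C)$ is the least weight of a nonzero codeword. The \emph{packing radius} $\mathcal P(\C)$ is the largest integer $\rho\ge0$ for which the closed balls of radius $\rho$ about the codewords are pairwise disjoint. We call a vector \emph{$\rho$-split} if it is a sum of two vectors of weight at most $\rho$. The balls of radius $\rho$ about $x$ and $y$ meet exactly when $x-y$ is $\rho$-split, so
\begin{equation}\label{pack}
\mathcal P(\C)\ge\rho\iff\text{no nonzero codeword is $\rho$-split.}
\end{equation}

\section{Basic properties of ideals and linear forms}\label{bas}

We begin with the ideals of a hierarchical poset.

\begin{proposition}\label{hier}
Let $P$ be hierarchical.
\begin{itemize}
\item[(i)] Every nonempty ideal has the form $L_{k-1}\cup S$, where $S\subseteq\Gamma_k$ is its set of maximal elements.
\item[(ii)] Any two ideals of the same size are related by an automorphism of $P$.
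\item[(iii)] $V_{L_k}$ is the set of vectors of weight at most $s_k$. If $x\in V_{L_k}$ and $\pi_k(x)\ne0$, then $\wt(x)=s_{k-1}+\wt_H(\pi_k(x))$.
\end{itemize}
\end{proposition}

\begin{IEEEproof}
An ideal whose highest element lies in $\Gamma_k$ contains $L_{k-1}$, which gives (i). Its size lies in $(s_{k-1},s_k]$ and so determines $k$ and $|S|$. Since every permutation of $\Gamma_k$ is an automorphism, (ii) follows. For (iii), apply (i) to $\langle x\rangle$.
\end{IEEEproof}

Every other poset contains the following configuration, taken from \cite{MPF}. Its smallest instance is the poset on $\{a,b,c\}$ whose only strict relation is $c\prec b$.

\begin{proposition}\label{nonhier}
If $P$ is not hierarchical, there are an index $k$ and elements $a,c\in\Gamma_k$ and $b\in\Gamma_{k+1}$, with $c\prec b$ and $a\not\prec b$, such that:
\begin{itemize}
\item[(i)] every element of $L_{k-1}$ is below every element outside $L_{k-1}$;
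\item[(ii)] $J=(\langle b\rangle\setminus\{b\})\cup\{a\}$ is an ideal of size $|\langle b\rangle|$, contained in $L_k$, in which $a$ and $c$ are distinct maximal elements.
\end{itemize}
\end{proposition}

\begin{IEEEproof}
By transitivity there is a least $k$ for which some $a\in\Gamma_k$ is not below some $b\in\Gamma_{k+1}$. Take any $c\in\Gamma_k$ below $b$. By minimality, all of $L_{k-1}$ is below all of $\Gamma_k$. Every element outside $L_k$ has an element of $\Gamma_k$ below it, so (i) holds. In particular, whatever is below $a$ is below $b$, so $J$ is an ideal. The rest of (ii) is immediate.
\end{IEEEproof}

The last fact is the Hamming case of the extension theorem \cite{MW62}. We include the familiar averaging proof (compare \cite{BGG}).

\begin{lemma}\label{forms}
Let $f_1,\dots,f_m$ and $g_1,\dots,g_m$ be linear forms on a finite $\F_q$-vector space $W$. Suppose that, at each point of $W$, equally many $f_i$ and $g_i$ are nonzero. Then $g_i=\lambda_if_{\sigma(i)}$ for some permutation $\sigma$ and nonzero scalars $\lambda_i$.
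\end{lemma}

\begin{IEEEproof}
A form that does not vanish identically on a subspace $D$ is nonzero at exactly $(1-1/q)|D|$ of its points. Summing the hypothesis over $D$, we see that equally many $f_i$ and $g_i$ vanish identically on $D$. Taking $D=W$, the two lists have equally many zero forms. Taking $D$ to be any hyperplane, they therefore have equally many forms with kernel $D$. Forms with the same kernel are proportional.
\end{IEEEproof}

\section{Characterizations of hierarchical poset metrics}\label{car}

We first define the properties involved. The first goes back to Felix and Firer \cite{FF}.

\begin{definition}
A code $\C$ \emph{admits a $P$-canonical decomposition} if $T(\C)=\C_1\oplus\dots\oplus\C_l$ for some $T\in GL_P(\F_q)$ and some codes $\C_k\subseteq V_{\Gamma_k}$.
\end{definition}

The next two are modelled on the theorems of MacWilliams. The posets that satisfy them were determined in \cite{KO} and \cite{BG}, respectively.

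\begin{definition}
The poset $P$ \emph{admits a MacWilliams identity} if the $P$-weight enumerator of a code $\C$ determines the $\overline P$-weight enumerator of $\C^\perp$. It has the \emph{extension property} if every linear weight-preserving map from a code to $\F_q^n$ is the restriction of an element of $GL_P(\F_q)$.
\end{definition}

The relations ``$d_P(x,y)=i$'' are symmetric and partition $\F_q^n\times\F_q^n$, and $i=0$ gives the diagonal. So only one axiom of an association scheme is at issue, and it was studied in \cite{Oh}.

\begin{definition}
The poset $P$ \emph{determines an association scheme} if the number of $z$ with $d_P(x,z)=i$ and $d_P(y,z)=j$ depends only on $i$, $j$ and $d_P(x,y)$.
\end{definition}

Finally, a \emph{shape mapping} is a map $\F_q^n\to\mathbb Z^m$ whose nonempty fibres are the orbits of $GL_P(\F_q)$. The \emph{adjacency matrix} of $P$ has $A_{ij}=1$ if $i\prec j$ and $A_{ij}=0$ otherwise.

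\begin{theorem}[Machado, Pinheiro and Firer \cite{MPF}]\label{main}
For every finite field $\F_q$ and every poset $P$ on $[n]$, each of the following is equivalent to $P$ being hierarchical.
\begin{itemize}
\item[$\PP_0$] All codes admit $P$-canonical decompositions.
\item[$\PP_1$] A MacWilliams identity holds for $P$.
\item[$\PP_2$] $P$ has the extension property.
\item[$\PP_3$] An association scheme is determined by $P$.
\item[$\PP_4$] Two vectors have the same weight exactly when an element of $GL_P(\F_q)$ maps one to the other.
\item[$\PP_5$] Nonzero codes with equal minimum distances have equal packing radii.
\item[$\PP_6$] The map $\wt$ is a shape mapping.
\item[$\PP_7$] Each set $\mathcal M(x)$ lies within one level.
\item[$\PP_8$] $A_{ij}\le A_{ik}+A_{kj}$ for all $i,j,k\in[n]$.
\item[$\PP_9$] Two ideals are isomorphic exactly when they have the same size.
\end{itemize}
\end{theorem}

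\medskip
Several ingredients of the proof are inherited. From \cite{MPF} we keep the counterexample codes (up to a choice of generator), the coefficient at which the dual enumerators are compared, the passage from $\PP_2$ to $\PP_3$, $\PP_4$ and $\PP_6$, and essentially the treatment of $\PP_7$, $\PP_8$ and $\PP_9$. Extensions built level by level from the Hamming case appear in \cite{BG,MPF}, and a canonical decomposition is obtained together with an extension theorem in \cite[Theorem 4.1]{XKH2}. Our double count adapts the classical combinatorial proof of the MacWilliams identity \cite{MW63}. That the identity follows from symmetry or regularity of a lattice of supports was shown, using characters, in \cite{CHKO,Rav}. To our knowledge, the direct proof of $\PP_3\Rightarrow\PP_5$ and the arguments refuting $\PP_0$ and $\PP_1$ are new.

\medskip
\begin{IEEEproof}[Proof of Theorem \ref{main}]
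Properties $\PP_4$ and $\PP_6$ are the same statement. We first show that, for every poset,
\begin{equation}\label{chain}
\PP_2\Longrightarrow\PP_4\Longrightarrow\PP_3\Longrightarrow\PP_5 .
\end{equation}

$\PP_2\Rightarrow\PP_4$: If $\wt(x)=\wt(y)$, extend the map $\lambda x\mapsto\lambda y$.

$\PP_4\Rightarrow\PP_3$: If $d_P(x,y)=d_P(x',y')$, take $T\in GL_P(\F_q)$ with $T(y-x)=y'-x'$. The isometry $z\mapsto x'+T(z-x)$ carries $(x,y)$ to $(x',y')$, so the two pairs give the same counts.

$\PP_3\Rightarrow\PP_5$: Fix $\rho\geq0$. By $\PP_3$, applied to the pairs $(0,v)$, whether $v$ is $\rho$-split depends only on $\wt(v)$. Suppose $v=x+y$ with $\wt(x),\wt(y)\le\rho$. Then every vector of
\[
V_{\langle x\rangle\cup\langle y\rangle}=V_{\langle x\rangle}+V_{\langle y\rangle}
\]
is $\rho$-split, and this space contains vectors of every weight up to $\wt(v)$. So the $\rho$-split vectors are exactly those of weight at most some threshold $\theta(\rho)$. By \eqref{pack}, $\mathcal P(\C)\ge\rho$ if, and only if, $d(\C)>\theta(\rho)$.

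\medskip
For the \textbf{``if''} part, suppose that $P$ is not hierarchical. By \eqref{chain}, it is enough to refute $\PP_0,\PP_1,\PP_5,\PP_7,\PP_8$ and $\PP_9$. Take $k,a,b,c,J$ from Proposition \ref{nonhier}, and put $u=\sum_{i\in J}e_i$ and $r=|J|$. Then $\wt(u)=\wt(e_b)=r$, so the codes $\F_qu$ and $\F_qe_b$ have the same weight enumerator and the same minimum distance.

\smallskip
$\PP_0$: If $i\in L_k$, then $\wt(e_i)\le s_{k-1}+1$. If $j\notin L_k$, then $\langle j\rangle$ contains $L_{k-1}$, an element of $\Gamma_k$, and $j$. Hence $V_{L_k}$ is the span of the vectors of weight at most $s_{k-1}+1$, and every $T\in GL_P(\F_q)$ maps it onto itself.

If $\F_q(e_a+e_b)$ admitted a canonical decomposition, some $z=T(e_a+e_b)$ would be supported in one level. Since $z\notin V_{L_k}$, that level is disjoint from $L_k$, which contains the support of $T(e_a)$. So the support of $T(e_b)=z-T(e_a)$ contains that of $z$, giving $\wt(e_b)\ge\wt(e_a+e_b)$. This is false, because $a\notin\langle b\rangle$.

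\smallskip
$\PP_1$: By Proposition \ref{nonhier}(i), $L_{k-1}$ is the only ideal of size $s_{k-1}$. So $x$ has $\overline P$-weight $n-s_{k-1}$ exactly when its support generates the ideal $[n]\setminus L_{k-1}$ of $\overline P$. This means that $x$ is zero on $L_{k-1}$, nowhere zero on $\Gamma_k$, and arbitrary in the other $m=n-s_k$ coordinates.

The equation $x\cdot u=0$ involves none of these $m$ free coordinates, so the number of such $x$ in $(\F_qu)^\perp$ is divisible by $q^m$. The equation $x\cdot e_b=0$ fixes one of them, so the number in $(\F_qe_b)^\perp$ is $(q-1)^{|\Gamma_k|}q^{m-1}$, which is not divisible by $q^m$.

\smallskip
$\PP_5$: The vector $u=e_a+(u-e_a)$ is $(r-1)$-split, since the summands are supported in the ideals $J\setminus\{c\}$ and $J\setminus\{a\}$. No nonzero multiple of $e_b$ is $(r-1)$-split, since one summand would have $b$ in its support. By \eqref{pack}, $\mathcal P(\F_qu)<r-1\le\mathcal P(\F_qe_b)$.

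\smallskip
$\PP_7$: The set $\mathcal M(e_a+e_b)=\{a,b\}$ meets two levels.

$\PP_8$: We have $A_{cb}=1$ and $A_{ca}=A_{ab}=0$.

$\PP_9$: The ideals $\langle b\rangle$ and $J$ have the same size, but only the first has a greatest element.

\medskip
For the \textbf{``only if''} part, suppose that $P$ is hierarchical. By \eqref{chain}, it is enough to prove $\PP_2,\PP_0,\PP_1,\PP_7,\PP_8$ and $\PP_9$.

\smallskip
$\PP_2$: Let $t:\C\to\F_q^n$ be linear and weight-preserving. Fix $k$ and put $W=\C\cap V_{L_k}$. By Proposition \ref{hier}(iii), for $x\in W$ both $x$ and $t(x)$ have exactly $\max\{0,\wt(x)-s_{k-1}\}$ nonzero coordinates in $\Gamma_k$. Lemma \ref{forms} gives a permutation $\sigma$ of $\Gamma_k$ and scalars $\lambda_i\ne0$ such that $t(x)_i=\lambda_ix_{\sigma(i)}$ for all $x\in W$ and $i\in\Gamma_k$.

Thus the linear form $x\mapsto t(x)_i-\lambda_ix_{\sigma(i)}$ on $\C$ vanishes on the common kernel $W$ of the forms $x\mapsto x_j$, $j\notin L_k$. It is therefore a linear combination of them:
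\begin{equation}\label{ext}
t(x)_i=\lambda_ix_{\sigma(i)}+\sum_{j\notin L_k}\mu_{ij}x_j\qquad(x\in\C,\ i\in\Gamma_k).
\end{equation}
Do this for every $k$. The right-hand sides of \eqref{ext} make sense for all $x\in\F_q^n$ and define a linear extension $T$ of $t$. If $x\in V_{L_k}$, then $T(x)\in V_{L_k}$, and $\pi_k(T(x))$ arises from $\pi_k(x)$ by permuting and rescaling coordinates. Taking $k$ to be the highest level on which $x\neq0$ is nonzero, Proposition \ref{hier}(iii) gives $\wt(T(x))=\wt(x)$.

\smallskip
$\PP_0$: Choose $D_k$ with $\C\cap V_{L_k}=(\C\cap V_{L_{k-1}})\oplus D_k$, so that $\C=D_1\oplus\dots\oplus D_l$. Let $t$ be the linear map on $\C$ that agrees with $\pi_k$ on each $D_k$. If the last nonzero component of a codeword $x$ is $y\in D_k$, then $x$ and $t(x)$ lie in $V_{L_k}$ and $\pi_k(x)=\pi_k(t(x))=\pi_k(y)\ne0$. So $t$ preserves weights. By $\PP_2$ it extends to some $T\in GL_P(\F_q)$, and $T(\C)=\pi_1(D_1)\oplus\dots\oplus\pi_l(D_l)$.

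\smallskip
$\PP_1$: By Proposition \ref{hier}(ii), the number of ideals of size $r$ containing a given ideal of size $w$ depends only on $w$ and $r$. Call it $N_P(w,r)$. Counting the pairs $(x,I)$, where $x\in\C$ and $I\supseteq\langle x\rangle$ is an ideal of size $r$, gives
\[
\sum_{|I|=r}|\C\cap V_I|=\sum_{w\le r}N_P(w,r)\,A_w^P(\C).
\]
The same holds for $\C^\perp$ and $\overline P$. For an ideal $I$ of $P$ of size $n-r$,
\[
|\C^\perp\cap V_{[n]\setminus I}|=|(\C+V_I)^\perp|=\frac{q^n}{|\C+V_I|}=\frac{q^r}{|\C|}\,|\C\cap V_I|.
\]
Summing over these $I$, we obtain for $0\le r\le n$
\begin{equation}\label{mw}
\sum_{w\le r}N_{\overline P}(w,r)\,A_w^{\overline P}(\C^\perp)=\frac{q^r}{|\C|}\sum_{w\le n-r}N_P(w,n-r)\,A_w^P(\C).
\end{equation}
The right-hand side is determined by the weight enumerator of $\C$, since $|\C|=\sum_wA_w^P(\C)$. As $N_{\overline P}(r,r)=1$, the equations determine $A_0^{\overline P}(\C^\perp),\dots,A_n^{\overline P}(\C^\perp)$ in turn.

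\smallskip
$\PP_7$ and $\PP_9$: These follow from items (i) and (ii) of Proposition \ref{hier}, respectively.

$\PP_8$: If $h(i)<h(j)$, then every $k\in[n]$ satisfies $h(i)<h(k)$ or $h(k)<h(j)$.
\end{IEEEproof}

\medskip
We close by writing out the coefficients of the identity just obtained.

\begin{corollary}
If $P$ is hierarchical, every code satisfies \eqref{mw}. Here $N_P(0,0)=1$ and, for $s_{k-1}<r\le s_k$ and $w\le r$,
\[
N_P(w,r)=\binom{s_k-w'}{r-w'},\qquad w'=\max\{w,s_{k-1}\}.
\]
The numbers $N_{\overline P}(w,r)$ are given by the same formula with the levels in reverse order.
\end{corollary}

\begin{IEEEproof}
Let $I$ be an ideal of size $w$. By Proposition \ref{hier}(i), the set $I\cup L_{k-1}$ has $w'$ elements, and the ideals of size $r$ containing $I$ are obtained by adding to it any $r-w'$ of the other $s_k-w'$ elements of $L_k$.
\end{IEEEproof}

For an anti-chain, $N_P(w,r)=\binom{n-w}{r-w}$, and \eqref{mw} is the classical MacWilliams identity in terms of binomial moments.

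\end{document}
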